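\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\vm}{v_{\mbox{\scriptsize\o}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[A Short Proof of Stability for Soft Potentials]{A Short Proof of Asymptotic Stability for the Relativistic Boltzmann Equation with Soft Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strain's theorem on the relativistic Boltzmann equation with soft potentials in a periodic box: small $L^\infty_\ell$ perturbations of the relativistic Maxwellian generate unique global solutions, which preserve continuity and positivity and decay at any polynomial rate. The proof rests on one linear $L^\infty$ inequality, which contains no decay and is deduced from a Liouville theorem. It uses no formula for the kernel of the linearized operator, no coercivity estimate and no $L^2$ decay theory. It allows every $\ell>0$, and decay of order $k$ costs $k$ additional weights.
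\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A dilute gas of particles with speeds comparable to that of light is described by the relativistic Boltzmann equation
\begin{equation}\label{RB}
\partial_t F+\hat p\cdot\nabla_x F=\mathcal{Q}(F,F).
\end{equation}
The unknown $F(t,x,p)$ depends on $t\ge0$, $x\in\T^3=(\R/2\pi\mathbb{Z})^3$ and $p\in\R^3$. In center of momentum variables the collision operator reads
\[
\mathcal{Q}(F,H)=\int_{\R^3}dq\int_{\Sph}d\omega\;\vm\,\sigma(g,\theta)\,[F(p')H(q')-F(p)H(q)].
\]
The symbols are explained in Section \ref{s:notation}. For background on the model see \cite{CKbook,dGvLvW,Glassey}.

\subsection{A Brief History of the Stability Problem}

Dudy\'nski and Ekiel-Je\.zewska \cite{DE} studied the linearized equation in 1988 and identified the classes of hard and soft cross-sections. In 1993 Glassey and Strauss \cite{GS} proved nonlinear stability of the relativistic Maxwellian in a periodic box for hard potentials. The soft potentials, whose collision frequency vanishes at infinite momentum, were settled in 2010 by Strain \cite{Strain}. His theorem is the subject of this paper.

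Strain and Zhu \cite{SZ} later treated the whole space. Duan and Yu \cite{DY} obtained sub-exponential decay in the box in a weighted $L^\infty$ setting. Wang \cite{Wang} allowed data of large amplitude for a smaller range of cross-sections, and refers back to the iteration in \cite{Strain} for arbitrary polynomial rates. Non-integrable angular singularities were treated by Jang and Strain \cite{JS}. As far as we know, the existing $L^\infty$ proofs for soft potentials all pass through an explicit formula for the linearized kernel, and obtain decay from an $L^2$ theory in the manner of Guo \cite{Guo10}. We will need neither.

\subsection{Notation}\label{s:notation}

The physical constants are set to one. Thus $p_0=\sqrt{1+|p|^2}$, $\hat p=p/p_0$, $p^\mu=(p_0,p)$, and the relativistic Maxwellian is $J(p)=e^{-p_0}/4\pi$. For two momenta $p,q$ put
\[
g\eqdef\sqrt{2(p_0q_0-p\cdot q-1)},\qquad s\eqdef g^2+4,\qquad \vm\eqdef\frac{g\sqrt s}{p_0q_0}.
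\]
The pairs $(p',q')$ with $p'^\mu+q'^\mu=p^\mu+q^\mu$ are parametrized by the direction $\omega\in\Sph$ of $p'$ in the center of momentum frame. The scattering angle $\theta$ is the angle between $\omega$ and the direction of $p$ in that frame. We never need the formula for $p'$ and $q'$, only the one for their energies:
\begin{equation}\label{energies}
p_0',\;q_0'=\frac{p_0+q_0}{2}\pm\frac{g}{2\sqrt s}\,\omega\cdot(p+q).
\end{equation}
For fixed $p$, let $\Sigma_p$ be the image of the measure $\vm\,\sigma\,dq\,d\omega$ under the map $(q,\omega)\mapsto(q,p',q')$. Two classical facts about collisions will be used without proof.

\smallskip
\noindent{\bf (C1)} (See \cite{dGvLvW,Coord}, where \eqref{energies} is also derived.) Up to a constant factor,
\[
p_0\,d\Sigma_p=s\,\sigma(g,\theta)\,\delta^{(4)}(p^\mu+q^\mu-p'^\mu-q'^\mu)\,\frac{dq}{q_0}\frac{dp'}{p_0'}\frac{dq'}{q_0'}.
\]
Hence a proper orthochronous Lorentz transformation $\Lambda$, acting on each of $q,p',q'$, carries $p_0\Sigma_p$ to $(\Lambda p)_0\Sigma_{\Lambda p}$. Also the measure $dp\,d\Sigma_p$ is invariant under the exchanges $(p,q)\leftrightarrow(p',q')$ and $(p,p')\leftrightarrow(q,q')$.

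\smallskip
\noindent{\bf (C2)} (See \cite{CKinv,CKbook}.) A continuous function $\phi$ such that $\phi(p)+\phi(q)=\phi(p')+\phi(q')$ for all $p,q,\omega$ is a linear combination of $1,p_1,p_2,p_3,p_0$.

\smallskip
We write $X\lesssim Y$ for $X\le CY$ with an inessential constant $C$, and $X\approx Y$ if also $Y\lesssim X$.

\section{Statement of the Main Result}

Substituting $F=J+\sqrt J f$ in \eqref{RB} gives
\begin{equation}\label{eq}
\partial_tf+\hat p\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0.
\end{equation}
Here $\Gamma=\Gamma_+-\Gamma_-$, where
\begin{align*}
\Gamma_+(h_1,h_2)(p)&\eqdef\int\sqrt{J(q)}\,h_1(p')h_2(q')\,d\Sigma_p,\\
\Gamma_-(h_1,h_2)(p)&\eqdef h_1(p)\int\sqrt{J(q)}\,h_2(q)\,d\Sigma_p.
\end{align*}
The linear operator is $Lh=-\Gamma(h,\sqrt J)-\Gamma(\sqrt J,h)=\nu h-Kh$, with
\begin{equation}\label{Kdef}
\nu(p)\eqdef\int J(q)\,d\Sigma_p,\qquad
Kh\eqdef\Gamma_+(h,\sqrt J)+\Gamma_+(\sqrt J,h)-\Gamma_-(\sqrt J,h).
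\end{equation}
Let $\mathcal N\eqdef\operatorname{span}\{1,p_1,p_2,p_3,p_0\}\sqrt J$. The function $F$ has the same mass, momentum and energy as $J$ at time $t$ exactly when
\begin{equation}\label{cons}
\int_{\T^3}dx\int_{\R^3}dp\;f(t,x,p)\,\psi(p)=0\qquad\forall\,\psi\in\mathcal N.
\end{equation}

\subsection*{Hypothesis on the collision kernel}
{\it The cross-section is a Borel function with
\begin{equation}\label{hyp}
\frac{g}{\sqrt s}\,g^{-b}\sigma_0(\theta)\lesssim\sigma(g,\theta)\lesssim g^{-b}\sigma_0(\theta),
\qquad 0\le\sigma_0(\theta)\lesssim\sin^\gamma\theta,
\end{equation}
where $0<b<4$, $\gamma>-2$, and $\sigma_0>0$ on a set of positive measure.}

\medskip
This is the soft potential hypothesis of \cite{Strain}, without its further restriction $b<4+\gamma$. As in that paper, the weights and norms are
\[
w_m(p)\eqdef p_0^{mb/2},\qquad |h|_{\infty,m}\eqdef\sup_p w_m|h|,\qquad \|h\|_{\infty,m}\eqdef\sup_{x,p}w_m|h|,
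\]
and $L^\infty_m$ is the space on which $\|\cdot\|_{\infty,m}$ is finite. We also set
\[
\tn{f}_{m,T}\eqdef\sup_{t\le T}\|f(t)\|_{\infty,m}.
\]
The inner product of $L^2(\R^3)$ is $\langle\cdot,\cdot\rangle$ and the norm of $L^2(\T^3\times\R^3)$ is $\|\cdot\|_2$. We work with Borel functions defined at every point. Data given almost everywhere are covered by choosing a representative, and uniqueness is proved among almost everywhere solutions as well.

A {\it mild solution} of \eqref{eq} is a function, bounded in $L^\infty_\ell$ on compact time intervals, such that
\begin{equation}\label{mild}
f(t,x,p)=f_0(x-t\hat p,p)+\int_0^td\tau\,\{\Gamma(f,f)-Lf\}(\tau,x-(t-\tau)\hat p,p).
\end{equation}
Since $L$ is bounded on $L^\infty_\ell$ (Lemma \ref{l:est}), variation of constants shows that this is equivalent to the Duhamel formula for the linearized semigroup used in \cite{Strain}.

\begin{theorem}\label{main}
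Assume \eqref{hyp} and fix $\ell>0$. There is $\eta>0$ with the following property. If $f_0$ satisfies \eqref{cons} and $\|f_0\|_{\infty,\ell}\le\eta$, then \eqref{eq} has a unique global mild solution. For every $k\ge0$ it obeys
\begin{equation}\label{decay}
\|f(t)\|_{\infty,\ell}\le C_{\ell,k}\,(1+t)^{-k}\,\|f_0\|_{\infty,\ell+k}.
\end{equation}
If $f_0$ is continuous, so is $f$. If $J+\sqrt Jf_0\ge0$, then $J+\sqrt Jf\ge0$.
\end{theorem}

The number $\eta$ does not depend on $k$, and the norm on the right of \eqref{decay} need not be small. Theorem \ref{main} contains the main theorem of \cite{Strain} (Theorem 2.1 there), which assumes $\ell>3/b$ and has a weight $\ell+k'$ with some $k'\ge k$ in \eqref{decay}. As in \cite{Strain}, the constants come from a compactness argument and are not explicit. We do not discuss the companion statement for hard potentials.

The proof in \cite{Strain} computes the kernel of $K$ as an integral of Bessel functions and estimates it case by case, after cutting out small $g$. It proves coercivity of $L$, controls the hydrodynamic part with an averaging lemma, and derives $L^2$ decay. This is transferred to slow decay in $L^\infty$, which closes the nonlinear problem. Rapid decay then requires a Duhamel expansion of arbitrarily high order.

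Three observations replace this program. First, one can ask for boundedness before asking for decay. The nonlinearity carries a factor $\nu$ and integration along a damped characteristic costs $1/\nu$, so a uniform bound for the linear problem with a source already gives global existence. The same bound, applied to $(1+t)^kf$, gives \eqref{decay}. Second, if this bound failed, then time translates of counterexamples would converge to a nonzero bounded solution of the linearized equation on $t\le0$. The H-theorem rules this out. Third, only two properties of $K$ enter. It is small compared with $\nu$ at large momentum, which can be read off from \eqref{energies}. It also has an $L^1$ kernel depending continuously on $p$, which follows from Lorentz invariance.

Several ingredients are borrowed. Compactness of the second Duhamel iterate is due to Vidav \cite{Vidav}, and the change of variables from momentum to position that we use to see it comes from \cite{Guo10,Strain}. Contradiction arguments ending with a freely transported element of $\mathcal N$ appear, in $L^2$, in \cite{Guo03,Guo10,Strain}; see \cite{HL} for the linear Boltzmann equation. Deducing an estimate from a Liouville theorem is a standard device for elliptic equations \cite{Simon} and in the theory of limit operators \cite{RRS}. Our Liouville theorem is an instance of LaSalle's invariance principle \cite{LaSalle}, run backwards in time. Bounds like those of Lemma \ref{l:est} are obtained by other means in \cite{GS,Strain,Wang}. The comparison of $t$ with $1/\nu(p)$ in Section \ref{s:decay} goes back to Caflisch \cite{Caflisch} and Strain and Guo \cite{SG}. No result from these works is assumed.

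Section \ref{s:lin} proves the linear bound. Section \ref{s:nonlin} gives global existence, continuity and positivity, and Section \ref{s:decay} gives the decay. The kernel of $K$ is constructed in the Appendix.

\section{Linear $L^\infty$ Bounds}\label{s:lin}

From now on $\ell>0$ is fixed. For functions on $(-\infty,T]\times\T^3\times\R^3$ define
\[
GS(t,x,p)\eqdef\int_0^\infty d\tau\;e^{-\nu(p)\tau}S(t-\tau,x-\tau\hat p,p),\qquad A\eqdef GK.
\]
Thus $G$ inverts $\partial_t+\hat p\cdot\nabla_x+\nu$, and $f-Af=GS$ is the integral form of the equation $(\partial_t+\hat p\cdot\nabla_x+L)f=S$. Both $G$ and $A$ commute with time translations and involve only earlier times. Clearly
\begin{equation}\label{Gbound}
|GS(t,x,p)|\le\frac1{\nu(p)}\sup_{\tau\le t,\;y\in\T^3}|S(\tau,y,p)|.
\end{equation}
The goal of this section is the following inequality.

\begin{theorem}\label{key}
There is a constant $C_*\ge1$, independent of $T$, such that
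\[
\tn{f}_{\ell,T}\le C_*\,\tn{f-Af}_{\ell,T}
\]
whenever $\tn f_{\ell,T}<\infty$ and $f$ satisfies \eqref{cons} for all $t\le T$.
\end{theorem}

We state five lemmas, deduce the theorem from them, and then give their proofs. The first three concern the collision operator alone.

\begin{lemma}\label{l:est}
For every $c>0$,
\begin{equation}\label{nu}
\int e^{-cq_0}\,d\Sigma_p\approx p_0^{-b/2}\approx\nu(p).
\end{equation}
There are $\zeta>0$ and $B\ge1$, independent of $m$, such that for all $m\ge\ell$
\begin{align}
w_m|Kh|&\le C_m\,p_0^{-\zeta}\,\nu\,|h|_{\infty,m},\label{Kest}\\
w_m|\Gamma(h_1,h_2)|&\le(B+C_m\,p_0^{-\zeta})\,\nu\,
\big(|h_1|_{\infty,m}|h_2|_{\infty,\ell}+|h_1|_{\infty,\ell}|h_2|_{\infty,m}\big).\label{Gest}
\end{align}
\end{lemma}

Together with \eqref{Gbound}, the estimate \eqref{Kest} gives
\begin{equation}\label{Aest}
w_m(p)\,|Af(t,x,p)|\le C_m\,p_0^{-\zeta}\,\tn f_{m,t}\qquad(m\ge\ell).
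\end{equation}

\begin{lemma}\label{l:kernel}
There is a Borel function $\kappa(p,q)$ such that
\[
Kh(p)=\int_{\R^3}dq\;\kappa(p,q)h(q)
\]
for all bounded $h$. The map $p\mapsto\kappa(p,\cdot)$ is continuous into $L^1(\R^3)$, and $\|\kappa(p,\cdot)\|_{L^1}\lesssim\nu(p)$. The function $\nu$ is continuous. The operator $\Gamma$ respects equality almost everywhere, and it maps bounded continuous functions of $(t,x,p)$ to continuous functions.
\end{lemma}

Lemma \ref{l:kernel} is proved in the Appendix. The next lemma is the linearized H-theorem, in a purely qualitative form.

\begin{lemma}\label{l:H}
If $h(p)$ is bounded and $\psi\in\mathcal N$, then $L\psi=0$ and $\langle Lh,\psi\rangle=\langle\Gamma(h,h),\psi\rangle=0$. If $h$ is continuous and $|h|_{\infty,m}<\infty$ for all $m$, then $\langle Lh,h\rangle\ge0$, with equality only for $h\in\mathcal N$.
\end{lemma}

The last two lemmas concern functions on $\Omega\eqdef(-\infty,0]\times\T^3\times\R^3$.

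\begin{lemma}[Compactness]\label{l:compact}
Suppose that $\tn{f_n}_{\ell,0}$ is bounded and $\tn{f_n-Af_n}_{\ell,0}\to0$. Then a subsequence converges, uniformly on compact subsets of $\Omega$, to a continuous function $f$ with $\tn f_{\ell,0}<\infty$ and $f=Af$. If each $f_n$ satisfies \eqref{cons} for $t\le0$, so does $f$.
\end{lemma}

\begin{lemma}[Liouville theorem]\label{l:liouville}
Let $f$ be continuous on $\Omega$, with $\tn f_{\ell,0}<\infty$ and $f=Af$. If \eqref{cons} holds for all $t\le0$, then $f=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{key}]
If the theorem is false, there are $T_n$ and functions $f_n$ satisfying \eqref{cons} with $\tn{f_n}_{\ell,T_n}=1$ and $\tn{f_n-Af_n}_{\ell,T_n}\to0$. Choose a point $(t_n,x_n,p_n)$, with $t_n\le T_n$, at which $w_\ell|f_n|\ge1/2$. Translate $t_n$ to $0$ and discard all later times. Then
\[
\tn{f_n}_{\ell,0}\le1,\qquad\tn{f_n-Af_n}_{\ell,0}\to0,\qquad w_\ell(p_n)|f_n(0,x_n,p_n)|\ge\tfrac12.
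\]
By \eqref{Aest} we have $\frac12\le C_\ell(p_n)_0^{-\zeta}+o(1)$, so the $p_n$ are bounded. The limit $f$ given by Lemma \ref{l:compact} is therefore not zero. This contradicts Lemma \ref{l:liouville}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:est}]
We begin with the elementary bounds \cite{GS} on $g$. Since $1+|p||q|\le p_0q_0$,
\[
g^2\le s\le4p_0q_0,\qquad
g^2=2\,\frac{|p-q|^2+|p\times q|^2}{p_0q_0+1+p\cdot q}\ge\frac{|p-q|^2}{p_0q_0}.
\]
So $\rho\eqdef g/\sqrt{p_0q_0}$ satisfies $|p-q|/(p_0q_0)\le\rho\le2$, and \eqref{hyp} gives
\begin{equation}\label{rho}
(p_0q_0)^{-b/2}\rho^{2-b}\sigma_0(\theta)\lesssim\vm\,\sigma\lesssim(p_0q_0)^{-b/2}\rho^{1-b}\sin^\gamma\theta.
\end{equation}
On the set $\{1\le|q|\le2,\ p\cdot q\le0\}$ we have $|p-q|\ge p_0$, hence $\rho\approx1$. Integrating over this set gives the lower bound in \eqref{nu}. For all $q$, the inequality $p_0\le q_0+|p-q|$ gives $\rho^{-1}\le q_0^2(1+|p-q|^{-1})$. With $\beta=\max(b-1,0)<3$ we get
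\begin{equation}\label{upper}
\vm\,\sigma\lesssim p_0^{-b/2}\,q_0^6\,(1+|p-q|^{-\beta})\sin^\gamma\theta.
\end{equation}
The integral of $e^{-cq_0}q_0^6(1+|p-q|^{-\beta})$ in $q$ is bounded uniformly in $p$, and $\sin^\gamma\theta$ is integrable on $\Sph$. This proves \eqref{nu}.

Next we show that for most $\omega$ both outgoing particles are fast when $p$ is large. Let $e=(p+q)/|p+q|$. Since $g\le\sqrt s$ and $|p+q|\le p_0+q_0$, formula \eqref{energies} gives
\[
E\eqdef\min(p_0',q_0')\ge\tfrac12\,p_0\,(1-|\omega\cdot e|).
\]
Choose $r>1$ with $r\gamma>-2$, and then $0<\zeta\le\ell b/2$ with $\zeta<1-1/r$. By H\"older's inequality, $\int_{\Sph}\sin^\gamma\theta\,(1-|\omega\cdot e|)^{-\zeta}d\omega$ is bounded uniformly in $p$ and $q$. As $E\ge1$, it follows from \eqref{upper} that
\begin{equation}\label{gain}
\int\sqrt{J(q)}\,E^{-\ell b/2}\,d\Sigma_p\le\int\sqrt{J(q)}\,E^{-\zeta}\,d\Sigma_p\lesssim p_0^{-\zeta}\,\nu(p).
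\end{equation}
Now $p_0\le2\max(p_0',q_0')$. In $h_1(p')h_2(q')$ we use the weight $w_m$ for the faster particle and $w_\ell$ for the slower one. Then \eqref{gain} yields
\[
w_m|\Gamma_+(h_1,h_2)|\le C_m\,p_0^{-\zeta}\,\nu\,
\big(|h_1|_{\infty,m}|h_2|_{\infty,\ell}+|h_1|_{\infty,\ell}|h_2|_{\infty,m}\big).
\]
On the other hand, \eqref{nu} gives $|\Gamma_-(h_1,h_2)(p)|\le B\nu(p)|h_1(p)|\sup|h_2|$. These two bounds imply \eqref{Gest}. They also imply \eqref{Kest}, by \eqref{Kdef} and the exponential decay of $\sqrt J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:H}]
For $\phi=h/\sqrt J$ write $[\phi]=\phi(p)+\phi(q)-\phi(p')-\phi(q')$. Since $J(p)J(q)=J(p')J(q')$, we have $Lh=\sqrt{J(p)}\int J(q)[\phi]\,d\Sigma_p$. In particular $L\psi=0$. The two symmetries in (C1) give, as usual, $\langle Lh,\psi\rangle=\langle\Gamma(h,h),\psi\rangle=0$ and
\[
\langle Lh,h\rangle=\frac14\int_{\R^3}dp\int J(p)J(q)\,[\phi]^2\,d\Sigma_p.
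\]
All integrals converge absolutely by \eqref{nu}.

Suppose that $\langle Lh,h\rangle=0$. By \eqref{hyp}, Fubini's theorem and continuity, there is $\theta_*\in(0,\pi)$ such that $[\phi]=0$ for every collision with scattering angle $\theta_*$. Two steps of length $\theta_*$ on $\Sph$ can realize any sufficiently small displacement, so any two points of $\Sph$ are joined by finitely many such steps. Hence $[\phi]=0$ for all collisions, and $h\in\mathcal N$ by (C2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:compact}]
By Lemma \ref{l:kernel},
\[
KGKf(t,x,p)=\int_0^\infty d\tau\int_{\R^6}dq_1\,dq_2\;\kappa(p,q_1)e^{-\nu(q_1)\tau}\kappa(q_1,q_2)\,f(t-\tau,x-\tau\hat q_1,q_2).
\]
For $\tau>0$ the map $q_1\mapsto y=\tau\hat q_1$ is a diffeomorphism of $\R^3$ onto $\{|y|<\tau\}$. Changing variables, and regarding $f$ as periodic in $x\in\R^3$, we obtain
\[
KGKf(t,x,p)=\int_{\R^7}d\tau\,dy\,dq_2\;H_p(\tau,y,q_2)\,f(t-\tau,x-y,q_2),
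\]
where $H_p$ vanishes outside $\{|y|<\tau\}$. We compute $L^1$ norms in the original variables. The integral in $\tau$ gives $1/\nu(q_1)$ and the integral in $q_2$ gives at most $C\nu(q_1)$. Therefore
\[
\|H_p\|_{L^1}\lesssim1,\qquad\|H_p-H_{\tilde p}\|_{L^1}\lesssim\|\kappa(p,\cdot)-\kappa(\tilde p,\cdot)\|_{L^1}.
\]
Translation is continuous in $L^1$, so $(t,x,p)\mapsto H_p(t-\cdot,x-\cdot,\cdot)$ is continuous into $L^1(\R^7)$. Consequently the functions $KGKf_n$ are uniformly bounded and equicontinuous on compact sets. By Arzel\`a--Ascoli, a subsequence converges locally uniformly to a bounded continuous function $S$.

Since $\nu$ is continuous and positive, $f\eqdef GS$ is continuous, and $A^2f_n=G(KGKf_n)$ converges to $f$ locally uniformly. By \eqref{Aest},
\[
f_n-A^2f_n=(I+A)(f_n-Af_n)\to0
\]
uniformly. Thus $f_n\to f$ locally uniformly, and $\tn f_{\ell,0}<\infty$. Dominated convergence gives $f=Af$ and \eqref{cons}.
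\end{proof}

\begin{proof}[Proof of Lemma \ref{l:liouville}]
From $f=Af$ and \eqref{Aest} we get $\tn f_{m+2\zeta/b,0}\le C_m\tn f_{m,0}$ for $m\ge\ell$. So $f$ decays faster than any power of $p_0$, uniformly in $(t,x)$. The equation $f=Af$ also shows that $\frac{d}{dt}f(t,x+t\hat p,p)=-Lf(t,x+t\hat p,p)$. Multiplying by $f(t,x+t\hat p,p)$ and integrating, we find
\begin{equation}\label{energy}
\|f(t_2)\|_2^2+2\int_{t_1}^{t_2}dt\int_{\T^3}dx\;\langle Lf,f\rangle=\|f(t_1)\|_2^2\qquad(t_1\le t_2\le0).
\end{equation}
By Lemma \ref{l:H}, $\|f(t)\|_2$ is nonincreasing. As $t\to-\infty$ it therefore tends to $M\eqdef\sup_{t\le0}\|f(t)\|_2<\infty$. We must show that $M=0$.

Apply Lemma \ref{l:compact} to the translates $f(t-n,x,p)$. The limit $h$ satisfies the hypotheses of the present lemma, and by dominated convergence $\|h(t)\|_2=M$ for every $t\le0$. Then \eqref{energy} for $h$ and Lemma \ref{l:H} show that $h(t,x,\cdot)\in\mathcal N$ for almost all $(t,x)$, and by continuity for all $(t,x)$. Hence $Lh=0$, so that
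\[
h(t,x,p)=h(0,x-t\hat p,p).
\]
Let $h_j(p)$, $j\in\mathbb Z^3$, be the Fourier coefficients of $h(0,\cdot,p)$. Those of $h(-n,\cdot,p)$ are $e^{inj\cdot\hat p}h_j(p)$. For $n=0,\dots,5$ these six functions lie in the complexification of $\mathcal N$, which has dimension five. So there is a nonzero polynomial $P$ with
\[
P(e^{ij\cdot\hat p})\,h_j(p)=0.
\]
If $j\ne0$, the first factor vanishes only on a null set, and so $h_j=0$. If $j=0$, then $h_j$ belongs to $\mathcal N$ and is orthogonal to $\mathcal N$ by \eqref{cons}. Thus $h(0)=0$ and $M=0$.
\end{proof}

\section{Nonlinear $L^\infty$ Bounds and Global Existence}\label{s:nonlin}

Here we prove all of Theorem \ref{main} except the decay. Put $C_\Gamma\eqdef2(B+C_\ell)$, so that \eqref{Gbound} and \eqref{Gest} give
\begin{equation}\label{bilinear}
\tn{G\Gamma(f_1,f_2)}_{\ell,T}\le C_\Gamma\,\tn{f_1}_{\ell,T}\,\tn{f_2}_{\ell,T}.
\end{equation}
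We fix once and for all $\eta\eqdef(8C_*^2C_\Gamma)^{-1}$.

\begin{theorem}\label{global}
If $f_0$ satisfies \eqref{cons} and $\|f_0\|_{\infty,\ell}\le\eta$, then \eqref{eq} has a unique global mild solution. It satisfies \eqref{cons} at all times, and for all $T\ge0$
\begin{equation}\label{small}
\tn f_{\ell,T}\le2C_*\|f_0\|_{\infty,\ell}\le\frac1{4C_*C_\Gamma}.
\end{equation}
Continuity and positivity are preserved as stated in Theorem \ref{main}.
\end{theorem}

\begin{proof}
{\bf Step 1. Existence and Uniqueness.} Let $m\ge\ell$. Since $\nu$ is bounded, Lemma \ref{l:est} shows that $h\mapsto\Gamma(h,h)-Lh$ is bounded and Lipschitz on bounded subsets of $L^\infty_m$. Free transport is an isometry of this space. So, for data in $L^\infty_m$, Picard iteration solves \eqref{mild} on a time interval that depends only on $m$ and on a bound for the norm of the data. The solution can be continued as long as its norm stays bounded. Gronwall's inequality gives uniqueness. It does so with essential suprema too, because $\Gamma$ respects equality almost everywhere.

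Take $m=\ell$. By \eqref{mild}, $f(t,x+t\hat p,p)$ is locally Lipschitz in $t$ with values in $L^\infty_\ell$, so $\|f(t)\|_{\infty,\ell}$ is continuous. Multiplying \eqref{mild} by $\psi\in\mathcal N$ and using Lemma \ref{l:H} gives \eqref{cons}. Extend $f$ by zero to $t<0$. Integration along characteristics with the factor $e^{\nu t}$ turns \eqref{mild} into
\begin{equation}\label{duhamel}
f-Af=I_0+G\Gamma(f,f),\qquad I_0\eqdef{\bf 1}_{t\ge0}\,e^{-\nu(p)t}f_0(x-t\hat p,p).
\end{equation}
By Theorem \ref{key} and \eqref{bilinear}, the continuous function $X(T)=\tn f_{\ell,T}$, $T\ge0$, obeys
\[
X\le C_*\|f_0\|_{\infty,\ell}+C_*C_\Gamma X^2.
\]
Whenever $X\le4C_*\eta$, the last term is at most $X/2$, and so $X\le2C_*\|f_0\|_{\infty,\ell}\le2C_*\eta$. Since $X(0)\le\eta$, the bound \eqref{small} holds on the whole interval of existence. That interval is therefore $[0,\infty)$.

{\bf Step 2. Continuity.} If $f_0$ is continuous, Lemma \ref{l:kernel} shows that every Picard iterate is continuous. The iterates converge uniformly, on time steps of a fixed length by \eqref{small}. Hence $f$ is continuous.

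{\bf Step 3. Positivity.} The bounded function $\phi\eqdef\sqrt J+f=F/\sqrt J$ satisfies, along characteristics,
\[
(\partial_t+\hat p\cdot\nabla_x+a)\phi=\Gamma_+(\phi,\phi),\qquad a\eqdef\int\sqrt{J(q)}\,\phi(q)\,d\Sigma_p,
\]
and $a$ is bounded. Let $Y(t)$ be the supremum of $\max(-\phi,0)$ over $[0,t]\times\T^3\times\R^3$. Then $\phi(p')\phi(q')\ge-Y(t)\sup|\phi|$ at time $t$, so $\Gamma_+(\phi,\phi)\ge-CY(t)$. If $\phi(0)\ge0$, an integrating factor gives $Y(t)\le C_T\int_0^tY(\tau)\,d\tau$ for $t\le T$. Thus $Y=0$.
\end{proof}

\section{Nonlinear $L^\infty$ Rapid Decay}\label{s:decay}

Let $f$ be the solution from Theorem \ref{global}. We first show that it keeps any extra weight carried by the data, with no further smallness. We then exchange this weight for time decay.

\begin{lemma}\label{l:weights}
For $m\ge\ell$ and all $T\ge0$ we have $\tn f_{m,T}\le C_m'\|f_0\|_{\infty,m}$.
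\end{lemma}

\begin{proof}
Assume $f_0\in L^\infty_m$. By the local theory in $L^\infty_m$ and uniqueness, it is enough to prove the bound for those $T$ with $\tn f_{m,T}<\infty$. By \eqref{small}, both $\tn f_{\ell,T}$ and $2B\tn f_{\ell,T}$ are at most $1/4$. Hence \eqref{duhamel}, \eqref{Aest}, \eqref{Gbound} and \eqref{Gest} give, for $t\le T$,
\[
w_m(p)|f(t,x,p)|\le\|f_0\|_{\infty,m}+\big(\tfrac14+2C_m\,p_0^{-\zeta}\big)\tn f_{m,T}.
\]
Choose $R$ with $2C_mR^{-\zeta}\le1/4$ and use this estimate for $p_0\ge R$. For $p_0\le R$ use instead $w_m|f|\le R^{mb/2}\tn f_{\ell,T}$ and \eqref{small}. Altogether
\[
\tn f_{m,T}\le(1+2C_*R^{mb/2})\|f_0\|_{\infty,m}+\tfrac12\tn f_{m,T}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only \eqref{decay} with $k>0$ remains. Let $u=(1+t)^kf$ and $S=k(1+t)^{k-1}f$ for $t\ge0$, and let both vanish for $t<0$. Then $u$ satisfies \eqref{cons}, and in the same way as \eqref{duhamel} we have
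\begin{equation}\label{ueq}
u-Au=I_0+G\Gamma(u,f)+GS.
\end{equation}
For $0\le t\le T$,
\[
w_\ell|GS(t,x,p)|\le\int_0^td\tau\;e^{-\nu(p)(t-\tau)}\,k(1+\tau)^{k-1}\,w_\ell(p)\sup_y|f(\tau,y,p)|.
\]
Put $\lambda=4kC_*$ and split the integral according to the size of $(1+\tau)\nu(p)$. Where $(1+\tau)\nu\ge\lambda$, we have $k(1+\tau)^{k-1}\le(k/\lambda)\,\nu\,(1+\tau)^k$. This part is at most $(k/\lambda)\tn u_{\ell,T}$. Where $(1+\tau)\nu<\lambda$, we drop the exponential. The integral of $k(1+\tau)^{k-1}$ over this range is at most $(\lambda/\nu)^k\lesssim w_k(p)$. This part is thus at most $C\tn f_{\ell+k,T}$, and Lemma \ref{l:weights} gives
\[
\tn{GS}_{\ell,T}\le\frac1{4C_*}\tn u_{\ell,T}+C\|f_0\|_{\infty,\ell+k}.
\]
By \eqref{bilinear} and \eqref{small}, also $\tn{G\Gamma(u,f)}_{\ell,T}\le\tn u_{\ell,T}/(4C_*)$. Theorem \ref{key} applied to \eqref{ueq} now yields
\[
\tn u_{\ell,T}\le C\|f_0\|_{\infty,\ell+k}+\tfrac12\tn u_{\ell,T}.
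\]
The left side is finite and $C$ does not depend on $T$. This proves \eqref{decay}.
\end{proof}

\section*{Appendix: Existence of the Kernel}

We prove Lemma \ref{l:kernel} by passing to the rest frame of $p$. All dependence on $p$ is then carried by a boost, and no regularity of $\sigma$ is needed.

The boost taking $0$ to $p$ acts on momenta by
\[
\Lambda_pq=q+\Big(q_0+\frac{p\cdot q}{1+p_0}\Big)p,\qquad(\Lambda_pq)_0=p_0q_0+p\cdot q\ge\frac{q_0}{2p_0}.
\]
It is a diffeomorphism of $\R^3$ with inverse $\Lambda_{-p}$, and it depends smoothly on $p$. By (C1),
\begin{equation}\label{rest}\tag{A.1}
\int\Phi(q,p',q')\,d\Sigma_p=\frac1{p_0}\int\Phi(\Lambda_pq,\Lambda_pp',\Lambda_pq')\,d\Sigma_0.
\end{equation}
For $p_0\le R$ we have $\sqrt{J(\Lambda_pq)}\le e^{-q_0/(4R)}$, and this function is $\Sigma_0$-integrable by \eqref{nu}. The continuity statements for $\nu$ and $\Gamma$ follow from \eqref{rest} by dominated convergence.

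We {\it claim} that if $N\subset\R^3$ is a Borel set of Lebesgue measure zero, then each of the sets $\{q\in N\}$, $\{p'\in N\}$, $\{q'\in N\}$ is $\Sigma_0$-null. For $q$ this is clear. For $p'$, let $\alpha(E)$ be the fraction of the sphere of momenta with energy $E$ that lies in $N$. Then $\alpha(E)=0$ for almost every $E$. Since $\Sigma_0$ is invariant under rotations, averaging over them gives
\[
\Sigma_0\{p'\in N\}=\int\alpha(p_0')\,d\Sigma_0.
\]
When $p=0$ and $q\ne0$, formula \eqref{energies} shows that $p_0'$ is a nonconstant affine function of $\omega\cdot q$. Hence $\alpha(p_0')=0$ for almost every $\omega$, and the integral vanishes. The case of $q'$ is identical, which proves the claim. By \eqref{rest} the claim holds for every $\Sigma_p$, so $\Gamma$ respects equality almost everywhere.

Write $z=(q,p',q')$. By \eqref{rest}, each of the three terms of $K$ in \eqref{Kdef} has the form
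\[
\int a_p(z)\,h(\Lambda_p\,\pi z)\,d\Sigma_0(z),
\]
where $\pi z$ is one of $q,p',q'$, the function $a_p(z)$ is continuous in $p$, and $0\le a_p\le\sqrt{J(\Lambda_pq)}$. This is the integral of $h$ against the image of the measure $a_p\Sigma_0$ under $\pi$ followed by $\Lambda_p$. We follow these operations in turn.
\begin{enumerate}
\item The map $p\mapsto a_p$ is continuous into $L^1(\Sigma_0)$, by dominated convergence.
\item Taking the image under $\pi$ is a linear contraction from $L^1(\Sigma_0)$ to $L^1(\R^3)$, by the claim and the Radon--Nikodym theorem.
\item Taking the image under $\Lambda_p$ is an isometry of $L^1(\R^3)$. It is strongly continuous in $p$, as one sees first on continuous functions with compact support and then by density.
\end{enumerate}
Hence $Kh(p)=\int\kappa_p(q)h(q)\,dq$ with $p\mapsto\kappa_p$ continuous into $L^1(\R^3)$. Since $|Kh|\lesssim\nu\sup|h|$ by \eqref{nu}, we have $\|\kappa_p\|_{L^1}\lesssim\nu(p)$. Finally, a jointly Borel version $\kappa(p,q)$ is obtained as the limit of the averages of $\kappa_p$ over the balls of radius $1/n$ about $q$, and as zero where no finite limit exists. This completes the proof of Lemma \ref{l:kernel}. \qed

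\begin{thebibliography}{99}

\bibitem{Caflisch} R. E. Caflisch, {\it The Boltzmann equation with a soft potential, I and II}, Comm. Math. Phys. 74 (1980), 71--95 and 97--109.

\bibitem{CKinv} C. Cercignani and G. M. Kremer, {\it On relativistic collisional invariants}, J. Stat. Phys. 96 (1999), 439--445.

\bibitem{CKbook} C. Cercignani and G. M. Kremer, {\it The Relativistic Boltzmann Equation: Theory and Applications}, Birkh\"auser, Basel, 2002.

\bibitem{dGvLvW} S. R. de Groot, W. A. van Leeuwen and Ch. G. van Weert, {\it Relativistic Kinetic Theory}, North-Holland, Amsterdam, 1980.

\bibitem{DY} R. Duan and H. Yu, {\it The relativistic Boltzmann equation for soft potentials}, Adv. Math. 312 (2017), 315--373.

\bibitem{DE} M. Dudy\'nski and M. L. Ekiel-Je\.zewska, {\it On the linearized relativistic Boltzmann equation. I. Existence of solutions}, Comm. Math. Phys. 115 (1988), 607--629.

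\bibitem{Glassey} R. T. Glassey, {\it The Cauchy Problem in Kinetic Theory}, SIAM, Philadelphia, 1996.

\bibitem{GS} R. T. Glassey and W. A. Strauss, {\it Asymptotic stability of the relativistic Maxwellian}, Publ. Res. Inst. Math. Sci. 29 (1993), 301--347.

\bibitem{Guo03} Y. Guo, {\it Classical solutions to the Boltzmann equation for molecules with an angular cutoff}, Arch. Ration. Mech. Anal. 169 (2003), 305--353.

\bibitem{Guo10} Y. Guo, {\it Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. 197 (2010), 713--809.

\bibitem{HL} D. Han-Kwan and M. L\'eautaud, {\it Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium}, Ann. PDE 1 (2015); arXiv:1401.8227.

\bibitem{JS} J. W. Jang and R. M. Strain, {\it Asymptotic stability of the relativistic Boltzmann equation without angular cut-off}, Ann. PDE 8 (2022); arXiv:2103.15885.

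\bibitem{LaSalle} J. P. LaSalle, {\it Some extensions of Liapunov's second method}, IRE Trans. Circuit Theory 7 (1960), 520--527.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, {\it Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, Basel, 2004.

\bibitem{Simon} L. Simon, {\it Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Strain} R. M. Strain, {\it Asymptotic stability of the relativistic Boltzmann equation for the soft potentials}, Comm. Math. Phys. 300 (2010), 529--597; arXiv:1003.4893.

\bibitem{Coord} R. M. Strain, {\it Coordinates in the relativistic Boltzmann theory}, Kinet. Relat. Models 4 (2011), 345--359; arXiv:1011.5093.

\bibitem{SG} R. M. Strain and Y. Guo, {\it Exponential decay for soft potentials near Maxwellian}, Arch. Ration. Mech. Anal. 187 (2008), 287--339.

\bibitem{SZ} R. M. Strain and K. Zhu, {\it Large-time decay of the soft potential relativistic Boltzmann equation in $\R^3_x$}, Kinet. Relat. Models 5 (2012), 383--415; arXiv:1106.1579.

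\bibitem{Vidav} I. Vidav, {\it Spectra of perturbed semigroups with applications to transport theory}, J. Math. Anal. Appl. 30 (1970), 264--279.

\bibitem{Wang} Y. Wang, {\it Global well-posedness of the relativistic Boltzmann equation}, SIAM J. Math. Anal. 50 (2018), 5637--5694; arXiv:1604.02516.

\end{thebibliography}

\end{document}
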